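\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The entropy bound in the ray graph]{A Short Proof of the Entropy Bound in the Ray Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group $\Gamma$ of the plane minus a Cantor set acts on the ray
graph. Bavard, Calegari and Walker showed that if a $C^\infty$ diffeomorphism $f$
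of $S^2$ represents $\gamma\in\Gamma$, then the translation length of $\gamma$ is
at most $h(f)/\log 2$, where $h$ is topological entropy. We give a short proof,
which improves the bound to $h(f)/\log 3$.

Like theirs, our proof ends with Yomdin's theorem. The rest of their argument is
replaced by an elementary count of the number of times a ray returns to an
annulus, and one surgery which divides this number by $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $K$ be a Cantor set in $\R^2$, and regard $\bar K:=K\cup\{\infty\}$ as a
subset of $S^2=\R^2\cup\{\infty\}$. The orientation-preserving homeomorphisms of
the pair $(S^2,\bar K)$ all fix $\infty$, and their isotopy classes form the
mapping class group $\Gamma$ of $\R^2-K$.

A {\em ray} is an embedded arc in $S^2$ which starts at $\infty$, ends on $K$,
and meets $K$ nowhere else. Two rays are {\em disjoint} if they have only
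endpoints in common. Calegari's {\em ray graph} $\RR$ \cite{Calegari} has a
vertex for each isotopy class of rays, and an edge whenever two classes contain
disjoint rays. It is hyperbolic and has infinite diameter, by work of Bavard
\cite{Bavard}. We write $d_\RR(\alpha,\beta)$ for the distance between the
classes of two rays. An element $\gamma\in\Gamma$ has {\em translation length}
$$\tau(\gamma):=\lim_{n\to\infty}\frac{d_\RR(r,\gamma^n(r))}{n},$$
a number that does not depend on the ray $r$.

Let $h(f)$ denote the topological entropy of $f$, and let $h_\infty(\gamma)$ be
the infimum of $h(f)$ over the $C^\infty$ representatives of $\gamma$. Here and
below, any smooth structure on $S^2$ and any embedding of $K$ are allowed.

\begin{theoremA}
If $\gamma\in\Gamma$ is represented by a $C^\infty$ diffeomorphism $f$ of $S^2$
preserving $\bar K$, then
$$\tau(\gamma)\le\frac{h(f)}{\log 3}.$$
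Hence $\tau(\gamma)\le h_\infty(\gamma)/\log 3$ for all $\gamma\in\Gamma$.
\end{theoremA}

With $\log 2$ in place of $\log 3$, this is the main theorem of Bavard, Calegari
and Walker \cite[Theorem A]{BCW}. For the corresponding comparison of entropy
with translation length in the curve graph of a surface of finite type, see
\cite{GHKL}.

The strategy of bounding distance in $\RR$ by the logarithm of length, and then
applying Yomdin's theorem \cite{Yomdin}, is taken from \cite{BCW}. Our
contribution is a direct proof of the length bound, in the following form.

\begin{theoremB}
For every Riemannian metric on $S^2$ there are a smooth ray $r$ and a number
$\delta>0$ such that every ray $\alpha$ of finite length satisfies
$$d_\RR(r,\alpha)\le\log_3\frac{\length(\alpha)}{\delta}+3.$$
\end{theoremB}

In \cite{BCW} the length bound passes through the intersection number of two
rays. One half of the argument puts the rays in taut position and halves their
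intersection number by means of a dual tree. The other half puts a ray in normal
form in a pair of pants, straightens its arcs by curve shortening, and builds a
second ray with a controlled number of crossings. Here we work with one ray at a
time and never count intersections of rays, so none of these steps is needed.

Two further ideas do come from \cite{BCW}: measuring complexity in a pair of
pants adjacent to $\infty$ (for us, an annulus containing $\infty$), and gaining
a factor of $2$ by choosing the cheaper of two sides. Logarithmic distance
bounds by surgery go back to Lickorish \cite{Lickorish} and Hempel
\cite{Hempel}, and our shortcut is a variant of the usual surgery of arcs
\cite{Hatcher,HPW}. The factor $3$ is already visible in Bavard's examples
\cite{Bavard}, which show that it is optimal in Theorem B.

\subsection*{Smoothness}

As in \cite{BCW}, the $C^\infty$ hypothesis is there for the sake of Yomdin's
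theorem, which is the only result we use that is not textbook material. We do
not know whether Theorem A holds for all homeomorphisms.

\subsection*{Invariant Sets}

The proofs require only that $K$ be compact and totally disconnected, with at
least two points. (If $K$ is one point then so is $\RR$.) More general invariant
sets are discussed in \S\ref{subsection:coarse}.

\subsection*{Outline}

In \S\ref{section:returns} we define the returns of a ray to an annulus. In
\S\ref{section:divide} we show that one step in $\RR$ suffices to divide their
number by $3$, and in \S\ref{section:length} we bound their number by length.
The theorems follow in \S\ref{section:proof}. The remarks in
\S\ref{section:remarks} are not used in the proofs.

\section{Rays and returns}\label{section:returns}

We make no general position assumptions. By the Schoenflies theorem, a finite
graph embedded in $S^2$ is carried to a polygonal one by a homeomorphism of
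$S^2$, so we may push arcs to one side, or across disks, in the usual way.

\begin{definition}[Returns]\label{def:returns}
A {\em band} is an open annulus $B=S^2-(A^+\cup A^-)$ containing $\infty$, where
$A^\pm$ are disjoint closed disks whose interiors each meet $K$ and together
cover $K$.

If $\alpha$ is an arc starting at $\infty$, a {\em return} of $\alpha$ is a
component of $\alpha\cap B$ other than the one containing $\infty$. We write
$m(\alpha)$ for the number of returns, and call $\alpha$ {\em direct} if
$m(\alpha)=0$.
\end{definition}

In this section and the next, the band $B$ is fixed.

\begin{lemma}\label{lemma:direct}
Any two direct rays are at distance at most $2$ in $\RR$.
\end{lemma}
\begin{proof}
A direct ray runs in $B$ from $\infty$ to one of the disks $A^\pm$, and then
stays in that disk. Both disks occur. In the pair of pants $\bar B-\{\infty\}$
there is only one embedded arc from $\infty$ to a given boundary circle, up to
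an isotopy in which the endpoint may slide (see
\cite[Proposition 2.2]{Farb_Margalit}). Such an isotopy extends to an isotopy of
$S^2$ preserving $A^\pm$ and fixing $\bar K$. So every direct ray ending in
$A^+$ is adjacent in $\RR$ to every direct ray ending in $A^-$.
\end{proof}

\section{The Divide by 3 Lemma}\label{section:divide}

The idea is to join $\infty$ to a later point of the ray by an arc in $B$. If
that point comes late, we have found a good shortcut. If it comes early, we have
closed up a short loop, and any point of $K$ inside the loop can be reached by
going at most halfway around.

\begin{lemma}[Divide by 3]\label{lemma:divide}
Let $\alpha$ be a ray with $m$ returns, where $1\le m<\infty$. Then either
\begin{enumerate}
\item $\alpha$ is isotopic to a ray with fewer than $m$ returns; or
\item $\alpha$ is within distance $1$ of a ray with at most $m/3$ returns.
\end{enumerate}
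\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!10] (-0.7,-0.6) rectangle (0.7,4.0);
\fill[blue!30,opacity=0.4] (0,2)--(2,2)--(2,1)--(-3,1)--(-3,3)--(0,3)--cycle;
\draw[very thick] (0,2)--(2,2)--(2,1)--(-3,1)--(-3,3)--(3.2,3)--(3.2,0)--(-2.8,0);
\draw[very thick,red] (0,2)--(0,3);
\draw[thick,dashed] (0,2)--(0,0.5)--(-2,0.5)--(-2,2);
\foreach \x/\y in {0/2, 0/3, -2/1} {\fill (\x,\y) circle (0.06);}
\foreach \x/\y in {-2/2, 1.5/1.5, 2.6/1.5, -2.8/0, -3.6/1.7, 3.8/2.1}
  {\fill[blue] (\x,\y) circle (0.07);}
\node at (0,3.72) {$B$};
\node at (-2.4,3.72) {$A^-$};
\node at (2.4,3.72) {$A^+$};
\node[left] at (0,2) {$\infty$};
\node[above] at (0,3) {$y$};
\node[red,right] at (0,2.5) {$\sigma$};
\node[right] at (3.2,0.7) {$\alpha$};
\node at (-1.3,2.55) {$D$};
\node[blue,left] at (-2,2) {$q$};
\node[above left] at (-2,1) {$z$};
\node[left] at (-2,0.5) {$\rho$};
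\end{tikzpicture}
\caption{The surgery, with $m=3$ and $j=2$. The grey band closes up behind the
sphere, and the blue dots belong to $K$. The curve $J$ is the boundary of the
L-shaped disk $D$.}
\label{figure:surgery}
\end{figure}

\begin{proof}
The initial component of $\alpha\cap B$ is a slit from $\infty$ to $\partial B$,
and does not separate $B$. So there is an arc in $B$ from $\infty$ to a return
of $\alpha$ which meets the slit only at $\infty$. Stop it at the first point
$y$ where it meets a return. This gives an arc $\sigma\subset B$ with
$\sigma\cap\alpha=\{\infty,y\}$; see Figure~\ref{figure:surgery}. Suppose $y$
lies on the $j$th return along $\alpha$, where $1\le j\le m$, and cut $\alpha$
at $y$ into a {\em head}, containing $\infty$, and a {\em tail}.

\medskip

\noindent{\bf Step 1: the shortcut.} Let $\beta$ be the ray made of $\sigma$ and
the tail. Then
$$m(\beta)=m-j.$$
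Push the tail off $\alpha$ to the side from which $\sigma$ arrives, tapering the
push towards the endpoint so that it sweeps over no point of $K$. This makes
$\beta$ disjoint from $\alpha$, so $d_\RR(\alpha,\beta)\le 1$.

\medskip

\noindent{\bf Step 2: the loop.} The head and $\sigma$ form a Jordan curve $J$
which misses $K$. The tail lies on one side of $J$; let $D$ be the closed disk
on the other side. If $D$ misses $K$, then sliding the head across $D$ onto
$\sigma$ is an isotopy from $\alpha$ to $\beta$, and (1) holds.

Otherwise choose $q\in K\cap D$ and a direct arc $\rho$ from $\infty$ to $q$,
which is allowed to cross $J$, $\alpha$ and $K$. Let $z$ be the last point of
$\rho$ on $J$. After $z$, the arc $\rho$ stays in the interior of $D$.

There are two ways to go from $\infty$ to $z$ along $J$, and between them they
have at most $j$ returns. Indeed $J-B$ has $j$ components, each return
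immediately follows a component not containing $z$, and such a component lies on
only one of the two ways. Take a way with at most $j/2$ returns (the constant
one if $z=\infty$), and continue from $z$ along $\rho$ until it first meets $K$.
Since $\rho$ is direct, the continuation adds no return. We obtain a ray
$\mu\subset D$ with
$$m(\mu)\le j/2.$$
Pushing $\mu$ slightly off $J$ into the interior of $D$, keeping $\infty$ fixed,
makes it disjoint from $\alpha$. So $d_\RR(\alpha,\mu)\le 1$.

Finally $m(\beta)+2m(\mu)\le m$, so one of $\beta$ and $\mu$ has at most $m/3$
returns, and (2) holds.
\end{proof}

\begin{corollary}\label{cor:log_bound}
Let $r$ be a direct ray and $k\ge 0$ an integer. Every ray $\alpha$ with
$m(\alpha)<3^k$ satisfies $d_\RR(r,\alpha)\le k+2$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:divide} repeatedly. The number of returns drops each
time, so we arrive at a direct ray. Alternative (1) does not move us in $\RR$,
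and alternative (2) is used at most $k$ times. Now apply
Lemma~\ref{lemma:direct}.
\end{proof}

\section{From length to returns}\label{section:length}

A short ray may return many times to a given band by oscillating across its
boundary. We avoid this by averaging over the width of the band.

\begin{convention}\label{convention:bands}
Fix a Riemannian metric on $S^2$, and a smooth simple closed curve
$\Lambda\subset S^2-K$ which passes through $\infty$ and has points of $K$ on
both sides. Choose $\delta>0$ smaller than the radius of a tubular neighborhood
of $\Lambda$ that misses $K$. Then
$$B_t:=\{x\in S^2 : \dist(x,\Lambda)<t\}$$
is a band for each $0<t\le\delta$.

Let $r:[0,1]\to S^2$ be a $C^\infty$ ray which leaves $\infty$ along a geodesic
normal to $\Lambda$, follows it for a distance $\delta$, and then continues
outside $B_\delta$ until it first meets $K$. This ray is direct for every $B_t$.
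\end{convention}

To find $\Lambda$, split $K$ into two disjoint nonempty closed sets, and take a
smooth function equal to $0$ on one and $1$ on the other. Some circle in a
regular level set between $0$ and $1$ has points of $K$ on both sides. Since
$S^2-K$ is connected, this circle can be dragged within $S^2-K$ until it passes
through $\infty$.

\begin{lemma}\label{lemma:average}
A ray $\alpha$ of finite length $L$ has at most $L/\delta-1$ returns to $B_t$,
for some $t\in(0,\delta)$.
\end{lemma}
\begin{proof}
Parametrize $\alpha$ by arclength. The function $u(s):=\dist(\alpha(s),\Lambda)$
is $1$-Lipschitz, so the one-dimensional area formula gives
$$\int_0^\delta \#u^{-1}(t)\,dt\;\le\;\int_0^L|u'(s)|\,ds\;\le\;L.$$
Thus $\#u^{-1}(t)\le L/\delta$ for some $t\in(0,\delta)$. Each component of
$\{u<t\}$, including the initial one, has its right endpoint in $u^{-1}(t)$, and
these endpoints are distinct.
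\end{proof}

\section{Proof of the theorems}\label{section:proof}

\begin{proof}[Proof of Theorem B]
Take $r$ and $\delta$ from Convention~\ref{convention:bands}, and let $\alpha$
have length $L$. By Lemma~\ref{lemma:average} there is a band $B_t$ for which
$0\le m(\alpha)\le L/\delta-1$. Since $r$ is direct for this band,
Corollary~\ref{cor:log_bound} applies with $k=\lceil\log_3(L/\delta)\rceil$, and
gives $d_\RR(r,\alpha)\le\log_3(L/\delta)+3$.
\end{proof}

We use Yomdin's theorem in the following form.

\begin{theorem}[Yomdin \cite{Yomdin}; see also \cite{Gromov}]\label{theorem:Yomdin}
Let $f$ be a $C^\infty$ diffeomorphism of a closed Riemannian manifold $M$, and
let $c:[0,1]\to M$ be a $C^\infty$ arc. Then
$$\limsup_{n\to\infty}\frac1n\log\length(f^n\circ c)\le h(f).$$
\end{theorem}

\begin{proof}[Proof of Theorem A]
Apply Theorem B to the smooth rays $f^n(r)$, and then
Theorem~\ref{theorem:Yomdin} to $r$:
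\[
\tau(\gamma)=\lim_{n\to\infty}\frac{d_\RR(r,f^n(r))}{n}
\le\limsup_{n\to\infty}\frac{\log_3\length(f^n(r))}{n}
\le\frac{h(f)}{\log 3}.
\]
The last assertion follows by taking the infimum over $f$.
\end{proof}

\section{Sharpness and coarse length}\label{section:remarks}

\subsection{The number 3}

Place $\bar K$ on the equator of the round unit sphere. Bavard
\cite[\S2]{Bavard} constructs rays $\alpha_0,\alpha_1,\dots$ with
$d_\RR(\alpha_0,\alpha_k)=k$, in which $\alpha_{k+1}$ runs alongside $\alpha_k$
three times. The equator cuts $\alpha_k$ into $\ell_k$ arcs, where $\ell_1=3$
and $\ell_{k+1}=3\ell_k+2$. Replacing these arcs by semicircles orthogonal to
the equator gives a representative of length at most
$\pi\ell_k<4\pi\cdot3^{k-1}$. So Theorem B is false for any base larger than
$3$. We make no claim that the constant in Theorem A is optimal.

\subsection{Coarse length}\label{subsection:coarse}

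Following \cite{BCW}, let $V_\epsilon(\alpha)$ be the greatest number of
disjoint subarcs of $\alpha$ of diameter at least $\epsilon$. Our argument also
bounds distance by this quantity. Given any ray $\alpha$, perturb it slightly to
be transverse to $\partial B_\delta$. A return that misses $\Lambda$ cuts off a
disk from $B_\delta-\Lambda$, so all such returns can be pushed out of
$B_\delta$, innermost first. Each remaining component in $B_\delta$ reaches from
$\Lambda$ to $\partial B_\delta$, so there are at most $V_{\delta/2}(\alpha)$ of
them. Corollary~\ref{cor:log_bound} now gives
$$d_\RR(r,\alpha)\le\log_3V_{\delta/2}(\alpha)+3.$$
An estimate of this form, in base $2$, is what \cite{BCW} uses to extend the
entropy bound to arbitrary compact invariant sets by collapsing their filled
components. That extension therefore also holds with $\log 3$.

To remove the smoothness hypothesis, it is conjectured in \cite{BCW} that the
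exponential growth rate of $V_\epsilon(f^n(\alpha))$ is at most $h(f)$ for every
homeomorphism $f$ of a compact surface and every arc $\alpha$. Some restriction
on the arc is needed here. The map $f(z)=2z$ of $S^2$ has entropy zero. If
$\alpha$ is the graph of $x\sin(1/x)$ over $[0,1]$, then $f^n(\alpha)$ contains
the graph of $x\sin(2^n/x)$ over $[1,2]$, so for small fixed $\epsilon$ the
growth rate is at least $\log 2$.

\end{document}
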